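# A dichotomy theorem for the switch Markov chain on dense uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which dense degree ranges the switch Markov chain samples simple $t$-uniform hypergraphs, for every $t\ge 3$. Consider degree sequences of large length $n$ whose sum is divisible by $t$ and whose entries lie between $c_1\binom{n-1}{t-1}$ and $c_2\binom{n-1}{t-1}$. There is an explicit critical value $c_1^*(c_2)$, given by the vertex-isoperimetric profile of the $t$-dimensional Hamming graph, with the following properties. If $c_1>c_1^*$, then every such sequence is graphic, switches connect all of its realizations, and the switch chain has relaxation time of the optimal order $n^t$. In particular, it mixes in $O(n^{2t})$ steps. If $c_1<c_1^*$, then some graphic sequence in the range has realizations that cannot be connected even by moves changing $o(n)$ edges. For $t=3$, the critical value is exactly the threshold between P and NP-completeness found by Logsdon, Maheshwari, Miklós and Zhang. The mixing bound follows from a local-to-global theorem for arbitrary dense degree sequences: if all short sequences of a similar shape are switch-connected, then the spectral gap has optimal order.

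## 1. Introduction

A *switch* exchanges one vertex between two edges of a graph, and so preserves every degree. The work of Havel [13] and Hakimi [11] shows that switches connect all simple graphs with a given degree sequence. Random switches therefore give a natural way to sample such graphs, and Kannan, Tetali and Vempala [15] conjectured that this Markov chain mixes rapidly. Erdős, Miklós and Soukup [9] proved rapid mixing in every degree range in which all sequences of even sum are graphic; see also [8]. In 2026, proofs of the full conjecture were given by Fu, Qin and Wang [10] for bipartite graphs and by OpenAI [22] for simple graphs.

For simple $t$-uniform hypergraphs with $t\ge3$, each step of this theory meets an obstruction. Deciding whether a realization exists is NP-complete [6], and switches need not connect the realizations [2]. Connectivity is known for partite 3-uniform hypergraphs in which one vertex class is almost regular [14]. The rejection sampler of Dyer, Greenhill, Kleer, Ross and Stougie [7] is confined to sparse sequences; in the regular case it is analysed for degrees $O(n^{t/2-1})$. Edge-swap chains are used in practice for models allowing repeated edges [4], but a recent account [17] knows of no mixing time bound for hypergraph edge-swap chains.

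Building on [19], Logsdon, Maheshwari, Miklós and Zhang [20] settled the existence problem for dense 3-uniform hypergraphs with degrees between $c_1\binom{n-1}{2}$ and $c_2\binom{n-1}{2}$. Above a critical value $c_1^*(c_2)$, every long sequence with sum divisible by 3 is graphic. Below it, the problem is NP-complete. They point out the failure of switch connectivity as a basic difference from graphs, and they leave higher uniformities open.

In this paper we prove that the same threshold governs connectivity and sampling, and we find it for every $t\ge3$. Above the threshold, switches connect all realizations and the switch chain has a spectral gap of optimal order. Below it, local moves fail. For example, the switch chain samples 3-uniform hypergraphs in polynomial time whenever all degrees are between $0.279\binom{n-1}2$ and $0.721\binom{n-1}{2}$, and this is false for $0.277$ and $0.723$.

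The first part of the proof concerns connectivity. Suppose that no sequence of switches allows a unit of degree to move from one vertex to another. Averaging over the switch class then produces a subset of a Hamming graph with a small neighbourhood, and Harper's isoperimetric theorem [12] rules this out above the threshold. The averaging uses the known device of removing correlations by conditioning on a few random coordinates [21, 23].

The second part turns connectivity into a spectral gap. We expand the square of the generator, as in the Bochner method [1, 3], in finite-size criteria for spectral gaps [16], and in [10]. The new step shows that the gradient of any function is a sum of contributions of single edges, up to an error controlled by second differences. This step needs connectivity only on random vertex sets of bounded size.

Finally, we show that the threshold is sharp. We do not decide the case $c_1=c_1^*$, and we claim optimality only for the relaxation time, not for the resulting mixing time bound.

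## 2. Preliminaries

Fix $t\ge3$. Hypergraphs are simple and $t$-uniform, on a vertex set $V$ of size $n$. A *slot* is a $t$-subset of $V$. We identify a hypergraph $H$ with its 0/1 vector indexed by slots, and $H[U]$ is the hypergraph induced on $U$. We write $S+v$ for $S\cup\{v\}$ and $\Delta=\binom{n-1}{t-1}$. The *normalized* entries of a sequence $D=(d_v)$ of length $n$ are the numbers $d_v/\Delta$. The set of realizations of $D$ is $\Omega(D)$. Implied constants may depend on $t$ and on the fixed parameters of a statement, but never on $n$, $D$ or $H$.

**Definition 2.1.** The class $\mathcal D(c_1,c_2)$ consists of the integer sequences, of any length, whose sum is divisible by $t$ and whose normalized entries lie in $[c_1,c_2]$.

**Definition 2.2 (Hinge flips and switches).** For distinct vertices $u,v$, let $N_{uv}=N_{uv}(H)$ be the family of $(t-1)$-sets $S\subseteq V\setminus\{u,v\}$ with $S+u\in H$ and $S+v\notin H$.

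1. A *hinge flip from $u$ to $v$* at $S\in N_{uv}$ replaces $S+u$ by $S+v$.
2. A *switch* consists of hinge flips at $S\in N_{uv}$ and $T\in N_{vu}$, where $S\cap T=\emptyset$. It involves $2t$ vertices and four slots.
3. We write $H\sim H'$ if a sequence of switches turns $H$ into $H'$. The equivalence classes are the *switch classes*. A sequence $D$ is *switch-connected* if $\Omega(D)$ is nonempty and is a single switch class.

We will often use the identity
$$|N_{uv}|-|N_{vu}|=d_u-d_v. \tag{1}$$

**Definition 2.3 (Switch chain).** Let $H$ have $m$ edges. With probability $1/2$, do nothing. Otherwise choose edges $e,e'$ independently and uniformly, and choose $u\in e$ and $v\in e'$ uniformly. If $e\cap e'=\emptyset$ and neither $e-u+v$ nor $e'-v+u$ is an edge, replace $e,e'$ by these two sets.

Each available switch is made with probability $(mt)^{-2}$, so the chain is reversible with respect to the uniform distribution. Its *relaxation time* is the reciprocal of its spectral gap.

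**Definition 2.4 (Critical value).** Let $B_j(\alpha)=\Pr[\mathrm{Bin}(t,\alpha)\ge j]$. For $1\le j\le t$, this is an increasing bijection of $[0,1]$. Put
$$\Phi(c)=\min_{1\le j\le t-1}B_j\big(B_{j+1}^{-1}(c)\big),\qquad c_1^*(c)=\Phi^{-1}(c)=\max_{1\le j\le t-1}B_{j+1}\big(B_j^{-1}(c)\big).$$
A pair $0<c_1\le c_2<1$ is *admissible* if $c_1>c_1^*(c_2)$, that is, if $c_2<\Phi(c_1)$.

Since $\Phi$ is continuous and increasing, an admissible pair stays admissible when the interval is slightly widened. For $t=3$, the value $c_1^*$ is the critical value of [20]; we check this in Appendix A.

The following is the main external result that we use. It is Theorem 3 of [12], and it is restated in this binomial form in [5, Appendix A].

**Theorem 2.5 (Harper).** *Let $A\subseteq[q]^t$ have density $a$. The set of points at Hamming distance at most 1 from $A$ has density at least $\Phi(a)$.*

We say that $D'$ is *$\delta$-close* to $D$ if two conditions hold. First, the empirical distribution functions of their normalized entries have $L^1$ distance at most $\delta$. Second, every normalized entry of $D'$ is within $\delta$ of the interval spanned by those of $D$. The two lengths may differ.

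**Lemma 2.6 (Sampling).** *Given $\delta>0$ and $r$, the following holds for every sufficiently large $K$ and all $n\ge n_0(K)$. Let $H\in\Omega(D)$ and $|Z|\le r$. For at least half of the $K$-sets $F\subseteq V\setminus Z$, the degree sequence of $H[Z\cup F]$ is $\delta$-close to $D$.*

This is a routine concentration argument, given in Appendix A. We can now state the main result. Parts (I), (II) and (III) are proved in Sections 3, 4 and 5, respectively.

**Theorem 2.7 (Dichotomy Theorem).** *Let $t\ge3$ and $0<c_1\le c_2<1$, and let $n$ be sufficiently large.*

**(I)** *If $c_1>c_1^*(c_2)$, then every $D\in\mathcal D(c_1,c_2)$ of length $n$ is switch-connected.*

**(II)** *For every such $D$, the switch chain on $\Omega(D)$ has relaxation time $\Theta(n^t)$. From any initial state, it is within total variation distance $\varepsilon$ of uniform after $O\big(n^t(n^t+\log(1/\varepsilon))\big)$ steps.*

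**(III)** *If $c_1<c_1^*(c_2)$, then there is a graphic $D\in\mathcal D(c_1,c_2)$ of length $n$ such that $\Omega(D)$ splits into two parts of equal size, and hypergraphs in different parts differ in at least $\gamma n$ slots. Here $\gamma=\gamma(t,c_1,c_2)>0$.*

## 3. Switch-connected degree sequences above the critical value

Throughout this section $(c_1,c_2)$ is admissible and $n$ is large. We first show that a hinge flip between any two prescribed vertices can be made available by switches (Lemma 3.4). We then deduce Part (I).

We need a fractional form of Harper's theorem that tolerates small errors. Set $\Phi(c)=0$ for $c<0$.

**Lemma 3.1.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $M$ be a set of size $q\ge1/\eta$, and let $\varphi,\psi:M^{t-1}\to[0,1]$. Let $\xi$ be uniform in $M^{t-1}$, and obtain $\xi^{(i)}$ by resampling its $i$th coordinate. Suppose that*
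$$\mathbb E\big(\varphi(\xi)-\psi(\xi^{(i)})\big)_+\le\eta\quad\text{for all }i,\qquad\text{and}\qquad \mathbb E\,\varphi(\xi)\big(1-\psi(\xi)\big)\le\eta .$$
*Then $\mathbb E\psi\ge\Phi(\mathbb E\varphi-\varepsilon)-\varepsilon$.*

*Proof.* In the Hamming graph $M^{t-1}\times[q]$, let
$$A=\{(x,s):s\le q\varphi(x)\},\qquad B=\{(x,s):s\le q\psi(x)\}.$$
Take a uniform point and resample any one of its $t$ coordinates. The probability that the old point is in $A$ and the new one is outside $B$ is at most $\eta+1/q\le2\eta$. For the first $t-1$ coordinates this follows from the first hypothesis, and for the last coordinate it follows from the second.

Call an axis-parallel line *bad* if more than a $\sqrt\eta$ fraction of it lies outside $B$. In each direction, the points of $A$ on bad lines have density at most $2\sqrt\eta$. Deleting all of them leaves a set $A'$ of density at least $\mathbb E\varphi-\eta-2t\sqrt\eta$. The closed neighbourhood of $A'$ is a union of lines that are not bad, so its part outside $B$ has density at most $t\sqrt\eta$. The density of $B$ is at most $\mathbb E\psi$, and Theorem 2.5 gives
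$$\mathbb E\psi\ge\Phi\big(\mathbb E\varphi-\eta-2t\sqrt\eta\big)-t\sqrt\eta.\qquad\square$$

Next we show that edge probabilities in a switch class are almost monotone in the degrees.

**Lemma 3.2.** *Let $|W|\le k$, and let $\mathcal C\subseteq\Omega(D)$ be nonempty and closed under the switches that avoid $W$. Let $p(e)$ be the proportion of members of $\mathcal C$ containing $e$. If $x,y\notin W$ are distinct and $d_x\ge d_y$, then*
$$\sum_S\big(p(S+y)-p(S+x)\big)_+=O_k(n^{t-2}),$$
*where $S$ ranges over the $(t-1)$-sets avoiding $W\cup\{x,y\}$.*

*Proof.* For $H\in\mathcal C$, let $P$ and $Q$ consist of the members of $N_{xy}$ and $N_{yx}$, respectively, that avoid $W$. By (1), $|Q|\le|P|+O_k(n^{t-2})$. Group together the members of $\mathcal C$ that have the same $P\cup Q$, have the same $|P|$, and agree outside the slots $S+x$, $S+y$ with $S\in P\cup Q$. By convexity, it suffices to prove the bound when $p$ is the average over one group.

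If $\min(|P|,|Q|)\le4tn^{t-2}$, the sum is at most $|Q|=O_k(n^{t-2})$.

Otherwise, any $S\in P$ and $T\in Q$ can be exchanged by switches. Choose $S'\in P$ and $T'\in Q$ disjoint from each other and from $S\cup T$, and switch at the pairs $(S,T')$, $(S',T)$, $(T',S')$ in turn. Hence every subset of $P\cup Q$ of the correct size occurs as $P$ exactly once in the group. It follows that $p(S+y)-p(S+x)$ equals $(|Q|-|P|)/|P\cup Q|$ for $S\in P\cup Q$, and is zero for all other $S$. The bound follows. $\square$

Given $\delta>0$, partition $V=V^+\sqcup M\sqcup V^-$ so that $|V^+|=|V^-|=\lceil\delta n\rceil$ and
$$d_a\ge d_x\ge d_b\qquad(a\in V^+,\ x\in M,\ b\in V^-).$$
For any vertex $v$, at most a $2t\delta$ fraction of the $(t-1)$-subsets of $V\setminus\{v\}$ fail to lie in $M$.

**Lemma 3.3.** *For every sufficiently small $\delta>0$ there is $\gamma>0$ such that the following holds. If $D\in\mathcal D(c_1,c_2)$ and $H\in\Omega(D)$, then there are $H'\sim H$, $a\in V^+$ and $b\in V^-$ with $|N_{ba}(H')|\ge\gamma n^{t-1}$.*

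*Proof.* By admissibility, for small $\delta$ and $\varepsilon$ we have
$$\frac{c_2}{1-2t\delta}<\Phi(c_1-3t\delta-\varepsilon)-\varepsilon. \tag{2}$$
Take $\eta$ from Lemma 3.1 and put $k=\lceil4/\eta^2\rceil$. Let $X$ be uniform in the switch class of $H$, and let $w_1,\dots,w_k$ be independent uniform vertices of $V^+$, independent of $X$. Let $\mathcal F_i$ reveal $w_1,\dots,w_i$ and the value of $X$ on every slot meeting them. Put $p_i(e)=\mathbb E[X(e)\mid\mathcal F_i]$. Given $\mathcal F_i$, the hypergraph $X$ is uniform on a set to which Lemma 3.2 applies with $W=\{w_1,\dots,w_i\}$.

Fix $i$ and an outcome of $\mathcal F_i$. For a $(t-1)$-set $S\subseteq M$, put
$$\varphi(S)=\frac1{|V^-|}\sum_{b\in V^-}p_i(S+b),\qquad \psi(S)=\frac1{|V^+|}\sum_{a\in V^+}p_i(S+a).$$
Regard these as functions on $M^{t-1}$ that vanish on tuples with a repeated entry. Since $\sum_{e\ni v}p_i(e)=d_v$ for every $v$,
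$$\mathbb E\varphi\ge c_1-3t\delta,\qquad \mathbb E\psi\le c_2/(1-2t\delta).$$

Suppose that $S'=S-x+y$ with $x\in S$ and $y\in M\setminus S$. Then $S+y=S'+x$, and so
$$p_i(S+b)-p_i(S'+a)=\big[p_i(S+b)-p_i(S+y)\big]+\big[p_i(S'+x)-p_i(S'+a)\big].$$
By Lemma 3.2, the positive part of each bracket has average $O(1/n)$. The excluded cases, namely $a\in W$ and repeated entries, also have probability $O(1/n)$. Thus the first hypothesis of Lemma 3.1 holds. By (2) its conclusion fails, so the second hypothesis must fail. Consequently, for every $i$ and every outcome,
$$\underset{S,a,b}{\operatorname{avg}}\ p_i(S+b)\big(1-p_i(S+a)\big)>\eta, \tag{3}$$
where $S\subseteq M$, $a\in V^+$ and $b\in V^-$ are uniform.

Now choose $S$ and $b$ uniformly, independently of everything else. For each $S$ and $b$, the sequence $p_i(S+b)$ is a martingale in $[0,1]$. Hence some $i<k$ satisfies
$$\mathbb E\big(p_{i+1}(S+b)-p_i(S+b)\big)^2\le1/k.$$
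Put $a=w_{i+1}$. Since $X(S+a)$ is revealed by $\mathcal F_{i+1}$,
$$\begin{aligned}
\mathbb E\big[X(S+b)(1-X(S+a))\big]&=\mathbb E\big[p_{i+1}(S+b)(1-X(S+a))\big]\\
&\ge\mathbb E\big[p_i(S+b)(1-p_i(S+a))\big]-k^{-1/2}\ \ge\ \eta/2 ,
\end{aligned}$$
by (3). For some outcome of $(X,a,b)$, therefore, at least an $\eta/2$ fraction of the $(t-1)$-subsets of $M$ lie in $N_{ba}(X)$. $\square$

**Lemma 3.4.** *Let $D\in\mathcal D(c_1,c_2)$, $H\in\Omega(D)$ and $u\ne v$. Then $N_{uv}(H')\ne\emptyset$ for some $H'\sim H$.*

*Proof.* Apply Lemma 3.3 with $3t\delta<\min(c_1,1-c_2)$, and assume that $H$ itself satisfies its conclusion. We will make at most $3(t-1)$ further switches, so $|N_{ba}|\ge\gamma n^{t-1}/2$ throughout. By the choice of $\delta$, there are $(t-1)$-sets $S_0,S_1\subseteq M\setminus\{u,v\}$ with $S_0+u\in H$ and $S_1+v\notin H$. Let $Z=S_0\cup S_1\cup\{u,v,a,b\}$.

We claim that, for distinct $x,y\in S_0\cup S_1$, at most two switches produce a set $T\in N_{yx}$ disjoint from $Z$, without changing any slot inside $Z$.

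Among the members of $N_{ba}$ disjoint from $Z$, choose a family $\mathcal T$ of size at least $\gamma n^{t-1}/10$ on which $H(T+x)$ and $H(T+y)$ are constant. Fix $T\in\mathcal T$.

- If $T+y\notin H$, then $\mathcal T\subseteq N_{by}$, and (1) gives $|N_{yb}|\ge|\mathcal T|$. Choose $T'\in N_{yb}$ disjoint from $Z\cup T$. The switch at $T\in N_{by}$ and $T'\in N_{yb}$ adds $T+y$.
- If $T+x\in H$, then $\mathcal T\subseteq N_{xa}$, and (1) gives $|N_{ax}|\ge|\mathcal T|$. Choose $T''\in N_{ax}$ disjoint from $Z\cup T$. The switch at $T\in N_{xa}$ and $T''\in N_{ax}$ removes $T+x$.

These two switches have no common slot, and the claim follows.

Start with $R=S_0$, so that $R+u\in H$. While $R\ne S_1$, choose $x\in R\setminus S_1$ and $y\in S_1\setminus R$, and let $R'=R-x+y$. If $R'+u\notin H$, then $R-x+u\in N_{xy}$. In that case, use the claim and then switch at $R-x+u$ and $T$, which adds $R'+u$. Now replace $R$ by $R'$. After at most $t-1$ rounds, $S_1+u$ is an edge. The slot $S_1+v$ has never been changed, so $S_1\in N_{uv}$. $\square$

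**Corollary 3.5.** *Every $D\in\mathcal D(c_1,c_2)$ of large length is graphic.*

*Proof.* Take any hypergraph with $\sum_v d_v/t$ edges. By (1), hinge flips make it almost regular, as in [19]. Its degrees then lie between $\min D$ and $\max D$. Use Lemma 3.4 repeatedly to move a unit of degree from a vertex above its target to one below its target. All intermediate sequences lie in $\mathcal D(c_1,c_2)$. $\square$

It remains to show that a sequence has only one switch class. The idea is that moving degree between vertices acts on switch classes, and that the result depends only on the net change of the degrees.

*Proof of Theorem 2.7 (I).* Choose $\delta>0$ such that $(c_1-3\delta,c_2+3\delta)$ is admissible. Let $\mathcal B$ be the set of integer sequences $E$ with the same length and sum as $D$ and with $\|E-D\|_\infty\le\delta\Delta$. Every sequence used below is at bounded distance from $\mathcal B$, and hence lies in $\mathcal D(c_1-2\delta,c_2+2\delta)$.

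**Transfers.** A *$(u,v)$-transfer* at $H$ is a sequence of switches followed by one hinge flip from $u$ to $v$, all inside $F\cup\{u,v\}$, where $F\subseteq V\setminus\{u,v\}$ and $|F|\le K$. Here $K\ge t$ is a large constant. In particular, a single hinge flip is a transfer. Apply Lemma 2.6, and then apply Lemma 3.4 to the induced hypergraph $H[F\cup\{u,v\}]$. This shows that at least half of all $K$-sets $F$ support a transfer. We may therefore choose $F$ to avoid any prescribed set of bounded size. If $F$ avoids all vertices of another operation, then the two operations share at most $2<t$ vertices. They then have no common slot, and so they commute.

We claim that the switch class reached by a $(u,v)$-transfer depends only on the class of $H$. First consider two transfers at $H$ with disjoint sets $F$ and $F'$. Perform the switches of both. From the resulting hypergraph, the two final hinge flips lead to hypergraphs that differ by one switch. Undoing the unused switches shows that the results of the two transfers are equivalent. Any two transfers at $H$ can be compared in this way with a third. Finally, if $H$ and $H'$ differ by a switch, choose a transfer whose set $F$ avoids that switch. It applies to both, and the two results differ by the same switch. This proves the claim.

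We obtain maps $\pi_{uv}$ between switch classes. They satisfy
$$\pi_{vu}\pi_{uv}=\mathrm{id},\qquad \pi_{uv}\pi_{u'v'}=\pi_{u'v'}\pi_{uv},\qquad \pi_{vw}\pi_{uv}=\pi_{uw}\quad(u,v,w\text{ distinct}). \tag{4}$$
The first relation follows by reversing the final hinge flip. The second follows by choosing transfers with no common slot. For the third, choose a $(u,w)$-transfer with $v\notin F$, and let its hinge flip be at $S$. If $S+v$ is absent, that flip is a flip from $u$ to $v$ followed by one from $v$ to $w$. If $S+v$ is present, it is the same two flips in the opposite order.

**Returning to $D$.** For $E\in\mathcal B$, call $u$ *high* if $E_u>d_u$ and *low* if $E_u<d_u$. Return from $E$ to $D$ by repeatedly applying maps $\pi_{uv}$ with $u$ high and $v$ low, and call the composite $\Pi_E$. By (4), neither the order of the factors nor the pairing of high with low vertices matters, because $\pi_{uv}\pi_{u'v'}=\pi_{uv'}\pi_{u'v}$. Thus $\Pi_E$ is well defined, and $\Pi_D$ is the identity.

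If $E$ and $E'=E-\mathbf 1_u+\mathbf 1_v$ both lie in $\mathcal B$, then
$$\Pi_{E'}\,\pi_{uv}=\Pi_E. \tag{5}$$
Indeed, $u$ is high in $E$ or low in $E'$, and $v$ is low in $E$ or high in $E'$. This gives four cases.

- If $u$ is high and $v$ is low in $E$, then (5) is the definition of $\Pi_E$.
- If $u$ is low and $v$ is high in $E'$, then $\Pi_{E'}=\Pi_E\pi_{vu}$, and (5) follows.
- If $u$ is high in $E$ and $v$ is high in $E'$, choose a vertex $w$ that is low in $E$. For $E''=E-\mathbf 1_u+\mathbf 1_w$ we have $\Pi_E=\Pi_{E''}\pi_{uw}$ and $\Pi_{E'}=\Pi_{E''}\pi_{vw}$. Now use (4).
- If $u$ is low in $E'$ and $v$ is low in $E$, choose a vertex $w$ that is high in $E$. For $E''=E-\mathbf 1_w+\mathbf 1_v$ we have $\Pi_E=\Pi_{E''}\pi_{wv}$ and $\Pi_{E'}=\Pi_{E''}\pi_{wu}$. Again use (4).

**A path of hinge flips.** Let $H,H'\in\Omega(D)$. Pair the edges of $H\setminus H'$ with those of $H'\setminus H$, and make these replacements in a uniformly random order. At any stage, the change in a given degree is a sum of samples without replacement from at most $n^t$ numbers in $\{0,\pm1\}$ with total zero. By Hoeffding's inequality, it exceeds $\delta\Delta/2$ in absolute value with probability $e^{-\Omega(n^{t-2})}$. Hence some order keeps all degree changes below $\delta\Delta/2$ at all stages.

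Replacing an edge $e$ by a non-edge $e'$ takes $|e\setminus e'|\le t$ hinge flips. To see this by induction, let $g$ be obtained from $e$ by exchanging one vertex of $e\setminus e'$ for one of $e'\setminus e$. If $g$ is absent, move $e$ to $g$ and then $g$ to $e'$. If $g$ is present, make these two moves in the opposite order.

We have found a path of hinge flips from $H$ to $H'$ whose degree sequences stay in $\mathcal B$. By (5), the image of the current switch class under the corresponding map $\Pi_E$ is constant along this path. Therefore $H\sim H'$. Together with Corollary 3.5, this proves Part (I). $\square$

## 4. The rapid mixing part of the dichotomy theorem

We regard a switch as a vector $s$ with two entries $+1$ and two entries $-1$, and write $e\in s$ if $e$ is one of its four slots. There are $\Theta(n^{2t})$ such vectors. A *trade* at $H$ is any vector $x$ for which $H+x$ is a hypergraph with the same degrees as $H$. For $f:\Omega(D)\to\mathbb R$, put
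$$\nabla_xf(H)=f(H+x)-f(H),\qquad \mathcal Lf(H)=\sum_s\nabla_sf(H).$$
Sums over $s$ always range over the switches available at $H$, and norms are taken with respect to counting measure. The transition operator of the switch chain is $I+(mt)^{-2}\mathcal L$.

Part (II) will follow from a theorem that makes no reference to the critical value.

**Theorem 4.1 (Local-to-global).** *Given $\delta>0$ and $k_0$, there are $k_1$, $n_0$ and $c>0$ with the following property. Let $D$ be graphic of length $n\ge n_0$. Suppose that every integer sequence that is $\delta$-close to $D$, has length in $[k_0,k_1]$, and has sum divisible by $t$ is switch-connected. Then every nonzero eigenvalue of $-\mathcal L$ on $\Omega(D)$ is at least $cn^t$.*

Assume the hypothesis of Theorem 4.1, and let $C$ denote constants depending only on $t$, $\delta$ and $k_0$. Fix $f$ and define
$$\mathcal E=\sum_H\sum_s(\nabla_sf(H))^2,\qquad \mathcal S=\sum_H\sum_{s,s'}(\nabla_s\nabla_{s'}f(H))^2,$$
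$$G_e(H)=\sum_{s\ni e}\nabla_sf(H),\qquad \mathcal G=\sum_H\sum_eG_e(H)^2 .$$
The sum in $\mathcal S$ is over ordered pairs of available switches with no common slot. The proof compares $\|\mathcal Lf\|^2$ with $\mathcal G+\mathcal S$, and then $\mathcal G+\mathcal S$ with $\mathcal E$.

**Lemma 4.2.** $\|\mathcal Lf\|^2\ge\mathcal G+\tfrac14\mathcal S-Cn^{t-1}\mathcal E$.

*Proof.* Expand $\|\mathcal Lf\|^2=\sum_H\sum_{s,s'}\nabla_sf\,\nabla_{s'}f$. Two switches with no common slot span a square $H$, $H+s$, $H+s'$, $H+s+s'$. The products of the two differences at its four corners add up to $(\nabla_s\nabla_{s'}f(H))^2$. These pairs therefore contribute $\mathcal S/4$.

The remaining pairs contribute $\mathcal G$, except that $\mathcal G$ counts a pair once for each common slot. Two distinct slots span at least $t+1$ vertices, so only $O(n^{t-1})$ switches share two or more slots with a given switch. The inequality $2|ab|\le a^2+b^2$ bounds the overcount by $Cn^{t-1}\mathcal E$. $\square$

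For $Y\subseteq V$, define $\mathcal E(H,Y)$ and $\mathcal S(H,Y)$ by restricting the sums $\mathcal E$ and $\mathcal S$ as follows. The hypergraph must agree with $H$ on all slots not contained in $Y$, and the switches must lie inside $Y$. In $\mathcal S(H,Y)$, the two switches must also share at most $t-1$ vertices.

Call a random set $Y$ *diffuse* if $|Y|\le C$ and $\Pr[Y=Y_0]\le Cn^{-|Y_0|}$ for every $Y_0$. If $Y_H$ is diffuse for every $H$, then
$$\sum_H\mathbb E\,\mathcal E(H,Y_H)\le Cn^{-2t}\mathcal E,\qquad \sum_H\mathbb E\,\mathcal S(H,Y_H)\le Cn^{-3t-1}\mathcal S. \tag{6}$$
Indeed, for a fixed $Y_0$ of bounded size, each term arises from boundedly many $H$. A term involving $j$ vertices lies in $O(n^{|Y_0|-j})$ sets of a given size $|Y_0|$. For the first sum $j=2t$, and for the second $j\ge3t+1$.

Call $U\subseteq V$ *flexible* for $H$ if the degree sequence of $H[U]$ is switch-connected.

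**Lemma 4.3.** *Let $x_1,\dots,x_r$ be trades at $H$ that lie inside flexible sets $U_1,\dots,U_r\subseteq Y$. Suppose that $r$ and $|Y|$ are bounded and that $|U_i\cap U_j|\le t-1$ for $i\ne j$. Then*
$$(\nabla_{x_i}f(H))^2\le C\mathcal E(H,Y),\qquad \Big(\nabla_{x_1+\dots+x_r}f(H)-\sum_i\nabla_{x_i}f(H)\Big)^2\le C\mathcal S(H,Y).$$

*Proof.* Each $x_i$ can be performed by a bounded sequence of switches inside $U_i$. Telescoping gives the first bound. The sequences for different $i$ use different slots, so they can be interleaved freely. Thus
$$\nabla_{x_i}f(H+x_1+\dots+x_{i-1})-\nabla_{x_i}f(H)$$
telescopes into boundedly many second differences whose squares occur in $\mathcal S(H,Y)$. Summing over $i$ gives the second bound. $\square$

The next lemma is the main step. It expresses the effect of a switch as a sum of four terms, each depending on one slot only.

**Lemma 4.4.** *There are numbers $g_e(H)$ such that, with $R_s(H)=\nabla_sf(H)-\sum_{e\in s}g_e(H)$,*
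$$\sum_H\sum_eg_e(H)^2\le Cn^{-t}\mathcal E,\qquad \sum_H\sum_sR_s(H)^2\le Cn^{-t-1}\mathcal S+Cn^{-1}\mathcal E .$$

*Proof.* Fix $H$.

**Adjusters.** Let $Z$ be a set of at most two vertices, called *terminals*. A *demand* is an integer vector supported on $Z$, with entries at most $t$ in absolute value and with sum divisible by $t$. Let $K\ge\max(k_0,2t)$ be a large constant. Choose a $K$-set $F\subseteq V\setminus Z$ uniformly among those for which the degree sequence of $H[Z\cup F]$ is $\delta/2$-close to $D$. By Lemma 2.6, at least half of all $K$-sets qualify.

Adding the demand to this degree sequence gives a sequence that is $\delta$-close to $D$, and hence graphic. So there is a modification of $H$ inside $Z\cup F$ that changes the degrees by exactly the demand. Choose one by a fixed rule, and call this random vector an *adjuster* with *auxiliary set* $F$. Since $t\ge3$, every slot that it changes meets $F$.

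**An identity between trades.** Let $s$ be an available switch, with vertex set $X$. Each vertex of $X$ lies in exactly one edge removed by $s$ and in exactly one edge added by $s$. Choose two distinct vertices $z,z'$ uniformly. Given them, choose the following adjusters independently, for all $v\in X$ and $e\in s$.

| adjuster | terminals | demand |
|---|---|---|
| $a_v$ | $v,z$ | $\mathbf 1_v-\mathbf 1_z$ |
| $b_v$ | $v,z'$ | $\mathbf 1_{z'}-\mathbf 1_v$ |
| $p_v$ | $z,z'$ | $\mathbf 1_z-\mathbf 1_{z'}$ |
| $q_v$ | $z,z'$ | $\mathbf 1_{z'}-\mathbf 1_z$ |
| $r_e$, for $e\in H$ | $z$ | $t\mathbf 1_z$ |
| $r_e$, for $e\notin H$ | $z'$ | $-t\mathbf 1_{z'}$ |

Let $\chi_e$ be the unit vector of the slot $e$, and define
$$\mu_e=\begin{cases}-\chi_e+\sum_{v\in e}a_v+r_e,& e\in H,\\ \phantom{-}\chi_e+\sum_{v\in e}b_v+r_e,& e\notin H,\end{cases}$$
$$\theta_v=a_v+b_v+p_v,\qquad \kappa_v=p_v+q_v,\qquad \rho=\sum_{e\in s}r_e+\sum_{v\in X}q_v.$$
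None of these vectors changes any degree, and
$$\sum_{e\in s}\mu_e+\sum_{v\in X}\kappa_v\;=\;s+\sum_{v\in X}\theta_v+\rho. \tag{7}$$

The terminals of $\mu_e$ are the vertices of $e$ together with $z$ if $e\in H$, or with $z'$ if $e\notin H$. The terminals of $\theta_v$ are $v,z,z'$, and those of $\kappa_v$ and $\rho$ are $z,z'$. Let $x$ be one of these vectors. If its listed terminals are distinct, and its auxiliary sets avoid each other and those terminals, then $x$ is a trade, and we put $[x]=\nabla_xf(H)$. Otherwise we put $[x]=0$.

**Definition of $g_e$.** The distribution of $[\mu_e]$ depends only on $H$ and $e$, and that of $[\theta_v]$ only on $H$ and $v$. The distributions of $[\kappa_v]$ and $[\rho]$ depend only on $H$, and we drop the index of $\kappa_v$. None of them depends on $s$, so for every slot $e$ we may define
$$g_e(H)=\mathbb E[\mu_e]-\frac12\sum_{v\in e}\mathbb E[\theta_v]+\frac14\big(2t\,\mathbb E[\kappa]-\mathbb E[\rho]\big).$$
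Then $\sum_{e\in s}g_e(H)=\mathbb E\,\Xi$, where
$$\Xi=\sum_{e\in s}[\mu_e]+\sum_{v\in X}[\kappa_v]-\sum_{v\in X}[\theta_v]-[\rho].$$

**First differences.** The *vertex set* of one of our trades consists of its terminals and auxiliary sets, and has bounded size. By Lemma 2.6, there is a constant $K'\ge k_0$ such that adding $K'$ further vertices makes this set flexible for at least half of the choices. We call such a $K'$-set a *cushion*. A uniformly random cushion avoiding a prescribed bounded set takes each value with probability $O(n^{-K'})$. We choose $k_1$ to exceed the sizes of all these cushioned sets.

Let $e$ or $v$ be uniformly random. The vertex set of $\mu_e$, $\theta_v$, $\kappa$ or $\rho$, together with a random cushion, is diffuse. (When $[x]$ was defined to be zero, we use the empty set instead.) Lemma 4.3 and (6) give, for each of the four kinds of trade,
$$\sum_H\mathbb E\big([x]^2\big)\le Cn^{-2t}\mathcal E, \tag{8}$$
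where the expectation includes the choice of $e$ or $v$. There are at most $n^t$ slots, so the first assertion of the lemma follows. Every slot lies in the same number of switch vectors, and so does every vertex. Hence (8) also gives
$$\sum_H\sum_s\mathbb E\,\Xi^2\le C\mathcal E. \tag{9}$$

**Second differences.** Let $\mathcal Z$ be the event that $X$, $\{z,z'\}$ and the auxiliary sets are not pairwise disjoint. Then $\Pr[\mathcal Z]=O(1/n)$.

Outside $\mathcal Z$, any two trades on the same side of (7) share at most $t-1$ vertices. On the left, two trades $\mu_e$ of the same sign share only $z$ or only $z'$. Two of opposite signs share only the intersection of their slots. Every pair involving some $\kappa_v$ shares at most $z$ and $z'$. On the right, $s$ shares only $v$ with $\theta_v$ and shares nothing with $\rho$. All other pairs share only $z$ and $z'$.

Give each trade in (7) a random cushion, avoiding all vertices chosen before it. Let $Y$ be the union of all the chosen vertices, including $X$. Applying Lemma 4.3 to both sides of (7) gives
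$$(\nabla_sf(H)-\Xi)^2\le C\mathcal S(H,Y)\qquad\text{outside }\mathcal Z.$$
Put $Y=\emptyset$ if $\mathcal Z$ occurs or if $s$ is unavailable. When $s$ is uniform among all switch vectors, $Y$ is diffuse. By (6),
$$\sum_H\sum_s\mathbb E\big[(\nabla_sf-\Xi)^2\,\mathbf 1_{\mathcal Z^c}\big]\le Cn^{2t}\cdot n^{-3t-1}\mathcal S. \tag{10}$$

Finally, $R_s=\mathbb E(\nabla_sf-\Xi)$, so the Cauchy–Schwarz inequality gives
$$R_s^2\le2\,\mathbb E\big[(\nabla_sf-\Xi)^2\,\mathbf 1_{\mathcal Z^c}\big]+2\Pr[\mathcal Z]\;\mathbb E(\nabla_sf-\Xi)^2 .$$
Summing over $H$ and $s$, and using (9) and (10), proves the second assertion. $\square$

*Proof of Theorem 4.1.* By Lemma 4.4 and the Cauchy–Schwarz inequality,
$$\begin{aligned}
\mathcal E&=\sum_H\sum_eg_eG_e+\sum_H\sum_sR_s\nabla_sf\\
&\le\big(Cn^{-t}\mathcal E\,\mathcal G\big)^{1/2}+\mathcal E^{1/2}\big(Cn^{-t-1}\mathcal S+Cn^{-1}\mathcal E\big)^{1/2}.
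\end{aligned}$$
For large $n$ this implies $\mathcal E\le Cn^{-t}(\mathcal G+\mathcal S)$. Lemma 4.2 now gives $\|\mathcal Lf\|^2\ge cn^t\mathcal E$ for some $c>0$. If $f\neq0$ and $-\mathcal Lf=\lambda f$ with $\lambda>0$, then $\mathcal E=2\lambda\|f\|^2>0$ and $\|\mathcal Lf\|^2=\lambda\mathcal E/2$. Hence $\lambda\ge2cn^t$. $\square$

*Proof of Theorem 2.7 (II).* Choose $\delta$ such that $(c_1-\delta,c_2+\delta)$ is admissible. Part (I) for this pair verifies the hypothesis of Theorem 4.1, and it also shows that $0$ is a simple eigenvalue of $\mathcal L$. Since $m=\Theta(n^t)$, the spectral gap of the switch chain is $\Omega(n^t/m^2)=\Omega(n^{-t})$.

For the matching bound, note first that $|\Omega(D)|\ge2$. Otherwise Lemma 3.4 would give members of both $N_{uv}$ and $N_{vu}$ in the unique realization, and making both hinge flips would produce another one. So some slot $e$ is an edge in a proportion $p\in(0,1)$ of the realizations. For $f(H)=H(e)$, the variance is $p(1-p)$. Only $O(n^t)$ switches involve $e$, so $\mathcal E\le Cn^t\min(p,1-p)|\Omega(D)|$. The gap is therefore $O(n^{-t})$.

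A lazy reversible chain with uniform stationary distribution mixes within $\lceil\tau\log(|\Omega(D)|/\varepsilon)\rceil$ steps, where $\tau$ is its relaxation time [18, Chapter 12]. Since $|\Omega(D)|\le2^{n^t}$, the proof is complete. $\square$

**Remark 4.5.** The construction in Corollary 3.5 needs $O(n^t)$ transfers, and each can be found by searching vertex sets of bounded size. An initial state, and hence an almost uniform sample, can therefore be found in polynomial time whenever $c_1>c_1^*$. For $t=3$ and $c_1<c_1^*$, the NP-completeness theorem of [20] excludes every polynomial-time sampler unless $\mathrm{RP}=\mathrm{NP}$.

## 5. Disconnected realizations below the critical value

We embed a rigid configuration into a $t$-uniform version of the critical hypergraphs of [20]. The rigid configuration is a cyclic version of the familiar example formed by the rows and columns of a grid; compare [2]. As in [6], rigidity is certified by vertex weights.

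For $r\ge2$, let $V_N=\mathbb Z_r\times\{0,\dots,t-1\}$. For $i\in\mathbb Z_r$, put
$$P_i=\{(i,k):0\le k<t\},\qquad Q_i=\{(i-k,k):0\le k<t\}.$$
Both $\{P_i\}$ and $\{Q_i\}$ are perfect matchings of $V_N$. For a weight function $w$, write $w(A)=\sum_{v\in A}w(v)$.

**Lemma 5.1.** *The only perfect matchings formed from these $2r$ sets are $\{P_i\}$ and $\{Q_i\}$. Moreover, there is $w:V_N\to\mathbb R$ with $w(P_i)=w(Q_i)=0$ for all $i$, and with $0<|w(A)|<1$ for every other nonempty $A\subseteq V_N$ of size at most $t$.*

*Proof.* A linear combination of the indicators of the $P_i$ and $Q_i$ has the form $x(i,k)=a_i+b_{i+k}$. If $x$ is identically 1, then $b$ and $a$ are constant. This proves the first statement.

Suppose that $x$ is the indicator of a nonempty set $A$ with $|A|\le t$. The sum $\sum_ix(i,k)$ does not depend on $k$, so $A$ has exactly one point $(i_k,k)$ for each $k$. For $0\le k\le t-3$ and all $i$,
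$$x(i,k+1)-x(i,k)=b_{i+k+1}-b_{i+k}=x(i-1,k+2)-x(i-1,k+1).$$
Comparing the two sides as functions of $i$ shows that $i_{k+1}-i_k$ and $i_{k+2}-i_{k+1}$ are both $0$ or both $-1$. Hence $A$ is some $P_i$ or some $Q_i$.

It follows that a generic vector orthogonal to all the $P_i$ and $Q_i$ has nonzero sum on every other such set $A$. Scaling it down gives $w$. $\square$

*Proof of Theorem 2.7 (III).* Since $c_1<c_1^*(c_2)$, there are $1\le j\le t-1$ and $\alpha\in(0,1)$ with
$$c_1<B_{j+1}(\alpha)<B_j(\alpha)<c_2 .$$
Let $\gamma>0$ be small and $r=\lceil\gamma n\rceil$. Partition $V=V_L\sqcup V_S\sqcup V_N$, with $|V_L|=\lfloor\alpha n\rfloor$ and $V_N$ as above. Extend the weights of Lemma 5.1 by setting $w=t-j$ on $V_L$ and $w=-j$ on $V_S$.

A slot inside $V_L\cup V_S$ with $i$ vertices in $V_L$ has weight $t(i-j)$. A slot that meets both $V_N$ and its complement has a non-integer weight. So the slots of weight zero are the $P_i$, the $Q_i$, and the slots inside $V_L\cup V_S$ with exactly $j$ vertices in $V_L$.

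Let $H$ contain all slots of positive weight and all the $P_i$. In addition, let it contain each zero-weight slot inside $V_L\cup V_S$ independently with probability $\alpha$. Let $J\sim\mathrm{Bin}(t-1,\alpha)$. By Chernoff's bound, there is an outcome in which the normalized degrees are, up to an error $O(\gamma)+o(1)$,
$$\begin{array}{ll}
\Pr[J\ge j]+\alpha\Pr[J=j-1]=B_j(\alpha)&\text{on }V_L,\\[2pt]
\Pr[J\ge j+1]+\alpha\Pr[J=j]=B_{j+1}(\alpha)&\text{on }V_S,\\[2pt]
\Pr[J\ge j]&\text{on }V_N.
\end{array}$$
For the last line, note that a slot with one vertex $v\in V_N$ and $i$ vertices in $V_L$ has weight $t(i-j)+j+w(v)$, which is positive exactly when $i\ge j$. The third value lies between the other two. For small $\gamma$, the degree sequence $D$ of $H$ is therefore in $\mathcal D(c_1,c_2)$.

Every $H'\in\Omega(D)$ satisfies
$$\sum_{e\in H'}w(e)=\sum_vw(v)d_v=\sum_{e\in H}w(e),$$
and this is the largest total weight that any hypergraph can have. Thus $H'$ contains every slot of positive weight and no slot of negative weight. Its zero-weight edges meeting $V_N$ must then form a perfect matching of $V_N$. By Lemma 5.1, this matching is $\{P_i\}$ or $\{Q_i\}$.

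Exchanging the two matchings is a bijection between the two corresponding parts of $\Omega(D)$. Members of different parts differ in at least $2r\ge\gamma n$ slots. $\square$

**Remark 5.2.** Moving one unit of degree from $V_S$ to $V_L$ raises $\sum_v w(v)d_v$ above its maximum, and so gives a non-graphic sequence in $\mathcal D(c_1,c_2)$. Thus, for every $t\ge3$, the thresholds for being always graphic, always switch-connected, and always rapidly mixing coincide.

## Appendix A. Omitted proofs from Section 2

*Proof of Lemma 2.6.* Choose $w_1,\dots,w_K$ independently and uniformly from $V$. With probability $1-O_K(1/n)$, they are distinct and avoid $Z$. Conditional on this event, they form a uniform $K$-set $F$.

Fix $v\in Z$, or fix an index $i$ and condition on $v=w_i$. Let $\xi_v$ be the proportion of $(t-1)$-sets of the remaining indices whose vertices form an edge with $v$. Its mean is $d_v/\Delta+O(1/n)$, and changing one sampled vertex changes it by $O(1/K)$. By McDiarmid's inequality, it differs from its mean by more than $\delta/4$ with probability at most $2e^{-\Omega(\delta^2K)}$. When the sample is distinct and avoids $Z$, the normalized degree of $v$ in $H[Z\cup F]$ is $\xi_v+O(r/K)$. By a union bound, with probability close to 1, every vertex of $Z\cup F$ keeps its normalized degree to within $\delta/2$.

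The empirical distribution function of the numbers $d_{w_i}/\Delta$ has expected $L^1$ distance at most $1/(2\sqrt K)$ from that of the normalized entries of $D$. Including the vertices of $Z$ changes it by at most $r/K$. For large $K$ and $n$, both requirements of $\delta$-closeness therefore hold with conditional probability at least $1/2$. $\square$

*The critical value for $t=3$.* In [20], $c_1^*(c_2)$ is the maximum over $\alpha\in(0,1)$ of a function that is zero when $c_2\le\alpha^2$, and otherwise equals
$$\begin{aligned}
F_2(\alpha)&=\frac{\alpha(c_2-\alpha^2)}{2(1-\alpha)}&&\text{if }\alpha^2<c_2\le2\alpha-\alpha^2,\\
F_1(\alpha)&=\frac{2\alpha(c_2-\alpha^2)}{1-\alpha}-3\alpha^2&&\text{if }c_2>2\alpha-\alpha^2 .
\end{aligned}$$
Differentiation gives
$$F_2'(\alpha)=\frac{c_2-B_2(\alpha)}{2(1-\alpha)^2},\qquad F_1'(\alpha)=\frac{2\,(c_2-B_1(\alpha))}{(1-\alpha)^2}.$$
So $F_j$ is maximized on $(0,1)$ at $\alpha_j=B_j^{-1}(c_2)$, and substitution shows that $F_j(\alpha_j)=B_{j+1}(\alpha_j)$. Since $\alpha^2<B_2(\alpha)<2\alpha-\alpha^2<B_1(\alpha)$, each $\alpha_j$ lies in the range where $F_j$ is used. The maximum is therefore the value in Definition 2.4. $\square$
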